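\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\begin{document}

\noindent Dynamical Systems / \textsl{Syst\`emes Dynamiques}.

\begin{center}
\textbf{Diffusion by shooting in a partially hyperbolic Hamiltonian system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract:}
\textit{P.~Bernard showed that a rotator coupled to a pendulum by a periodic
term of size $\mu$ can gain one unit of speed in time $O(\mu^{-2})$. We give a
short, self-contained proof, based on an energy estimate and on Brouwer's fixed
point theorem.}

\begin{center}
\textbf{Diffusion par une m\'ethode de tir dans un syst\`eme partiellement
hyperbolique}
\end{center}

\noindent\textbf{R\'esum\'e:}
\textit{Nous d\'eduisons le th\'eor\`eme de diffusion en temps $O(\mu^{-2})$ de
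P.~Bernard d'une estimation d'\'energie et du th\'eor\`eme de Brouwer.}
}

\begin{center}
------
\end{center}

KAM tori carry most orbits of a nearly integrable Hamiltonian system, but from
three degrees of freedom on they leave room for orbits along which the actions
drift. Arnold \cite{Arnold} gave the first example, a rotator coupled to a weak
pendulum. Bessi \cite{Bessi} treated it by the calculus of variations and
obtained an exponentially large bound for the drift time. The drift is much
faster when the strength of the pendulum is fixed and only the coupling is
small. Bernard \cite{Bernard} considered the Lagrangian
\[
\mathcal L_\mu=\tfrac12\dot Q^2+\tfrac12\dot q^2
+(1-\cos q)\bigl(1+\mu f(Q,q,t)\bigr),
\]
with $f$ of period $2\pi$ in its three variables, and obtained the following
result. The regularity of $f$ is not specified in \cite{Bernard}; class $C^2$
is all we assume.

\textsc{Theorem:}
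\textit{Let $f$ satisfy Condition 1 below. There is a constant $C$ such that,
for every sufficiently small $\mu\neq0$, some orbit of $\mathcal L_\mu$ has
\[
\dot Q(0)\le1\quad\text{and}\quad\dot Q(t_d)\ge2
\quad\text{for some}\quad 0<t_d\le C\mu^{-2}.
\]}

The proof in \cite{Bernard} glues minimizing arcs, each making one turn of the
pendulum. Their existence, uniqueness and closeness to the separatrices are
quoted from \cite{Bessi}. This method is outlined in \cite[\S2.4]{ICM} and
explained on another model in \cite{KL}. Later time estimates rely on Mather
theory \cite{BCV}, on the gradient flow of the action \cite{Sl}, or on windows
placed along transversally intersecting invariant manifolds \cite{GL}. Berti,
Biasco and Bolle \cite{BBB} use a Lyapunov--Schmidt reduction and reach, under
other hypotheses on $f$, the optimal time $\mu^{-1}|\log\mu|$, which we do not
seek here.

Our proof needs no minimizer, no invariant manifold and no linearized equation.
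Each arc is launched from the point where it crosses $q=0$. It thus solves an
\emph{initial} value problem, so that existence, uniqueness and continuity come
for free, and a few lines of energy balance control it however long it stays
near $q=0$. One application of Brouwer's theorem then joins all the arcs.

The cutting of the orbit at $q=\pi$, with steps of size $\mu$ and duration
$1/\mu$, is taken from \cite{Bessi,Bernard}. The resulting decoupling of the
junctions is known as an anti-integrable limit, see \cite{ICM}. Arcs are joined
by matching $\dot Q$ and the energy, as in \cite{BBB}. Sard's theorem is already
used in \cite{Sl} to deal with degenerate minima, and shadowing by a topological
argument is the principle of the method of windows \cite{GL}. Multiple shooting
and the use of a monotone coordinate as time are classical devices.

\medskip
\textsc{1- Unperturbed system:}
We write $V=1-\cos q$, $z=(Q,t)$ and $f=f(z,q)$, and $\nabla$ is the gradient in
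$z$. The constants implied by $O(\cdot)$ depend only on $f$.

The pendulum has the solution $q_0(s)=4\arctan e^s$, along which
$\dot q=\sqrt{2V}$. For $\mu=0$, the \emph{separatrix} of frequency $\omega$
through $z\in\R^2$ is the orbit $s\mapsto\bigl(z+s(\omega,1),q_0(s)\bigr)$. Its
Poincar\'e--Melnikov integral is
\[
\A_\omega(z)=-\int_{-\infty}^{+\infty}
V(q_0(s))\,f\bigl(z+s(\omega,1),q_0(s)\bigr)\,ds .
\]
Since $V(q_0)$ is integrable, $\A_\omega$ is $C^2$ and $\nabla\A_\omega(z)$ is
continuous in $(\omega,z)$. Moreover $\A_\omega$ is $2\pi\Z^2$-periodic. The
hypothesis of \cite{Bernard} reads as follows.

\textsc{Condition 1:}
There is $A>0$ such that, for each $\omega\in[\frac12,\frac52]$, some closed
rectangle $\mathcal B(\omega)$, with centre $z_\omega$ and sides shorter than
$2\pi$, satisfies $\A_\omega\ge\A_\omega(z_\omega)+A$ on
$\partial\mathcal B(\omega)$.

We call \emph{disc} the compact region bounded by a regular simple closed $C^2$
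curve in $\R^2$, and we denote its outer unit normal by $\nu$. By the
Jordan--Schoenflies theorem, a disc is homeomorphic to a closed round disc.

\textsc{Lemma 1:}
\textit{There is $\delta>0$ such that, for each $\omega\in[\frac12,\frac52]$, one
can find a sign $\sigma(\omega)=\pm1$ and a disc $D(\omega)$, taken from a fixed
finite family, with
\[
\sigma(\omega)\,\nabla\A_\omega\cdot\nu<-\delta\quad\text{on }\partial D(\omega).
\]}

By Sard's theorem, the critical values of a $C^2$ function on $\R^2$ have measure
zero. So $\A_\omega$ has a regular value strictly between $\A_\omega(z_\omega)$
and $\A_\omega(z_\omega)+A$. The corresponding level set in $\mathcal B(\omega)$
is nonempty, compact, and disjoint from $\partial\mathcal B(\omega)$. Any of its
components therefore bounds a disc, and along this component
$\nabla\A_\omega\cdot\nu$ does not vanish. This gives the inequality, with a
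$\delta$ depending on $\omega$. The same disc, sign and $\delta$ serve for all
nearby frequencies, and the lemma follows from the compactness of
$[\frac12,\frac52]$.

Condition 1 will not be used again. The conclusion of Lemma 1 survives the change
of $f$ into $-f$, so we may assume $\mu>0$ from now on. For the same reason, the
theorem holds with either sign convention for $\A_\omega$.

\medskip
\textsc{2- Loops:}
The accelerations $\ddot Q$ and $\ddot q$ are bounded $C^1$ functions of $(z,q)$,
so solutions exist for all time and depend continuously on their initial data.
Set
\[
H=\tfrac12\dot Q^2+\tfrac12\dot q^2-V(1+\mu f),\qquad P=(\dot Q,-H).
\]
The equations of motion give $\dot P=\mu V\nabla f$. As long as $\dot q>0$ we can
take $q$ as the variable, and
\begin{equation}\label{eq}
\frac{dz}{dq}=\frac{(\dot Q,1)}{\dot q},\qquad
\frac{dP}{dq}=\mu\,\frac{V}{\dot q}\,\nabla f(z,q).
\end{equation}

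Let $x,y\in\R^2$ satisfy $y-x=\tau(\omega,1)$ with $\tau>0$ and $0\le\omega\le3$.
Define $v>0$ by
\[
\int_{-\pi}^{\pi}\frac{dq}{\sqrt{v^2+2V}}=\tau .
\]
The integral decreases from $+\infty$ to $0$ as $v$ increases, so $v$ is a
continuous function of $\tau$, and $v\le2\pi/\tau$. The \emph{loop aimed at
$(x,y)$} is the solution of the perturbed system with initial data
\[
z=\tfrac12(x+y),\qquad q=0,\qquad \dot Q=\omega,\qquad \dot q=v,
\]
followed in both directions of time until $|q|=\pi$. For $\mu=0$ it goes exactly
from $(x,-\pi)$ to $(y,\pi)$.

\textsc{Lemma 2:}
\textit{Let $\mu$ be small enough, independently of $x$ and $y$. The loop aimed
at $(x,y)$ goes from a point $(z^-,-\pi)$ to a point $(z^+,\pi)$ with
$\dot q>\sqrt V$. Its positions and velocities at both ends are continuous in
$(x,y)$. Moreover:}

(a) $\dot Q=\omega+O(\mu V)$ \textit{and} $\dot q=(1+O(\mu))\sqrt{v^2+2V}$
\textit{along the loop;}

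(b) $z^-=x+O(\mu\tau)$ \textit{and} $z^+=y+O(\mu\tau)$\textit{;}

(c) $Q-\omega t$ \textit{varies by} $O(\mu)$ \textit{along the loop.}

To prove this, consider the largest time interval around the initial instant on
which $|q|\le\pi$ and $\dot q>\sqrt V$. On it, (\ref{eq}) gives
$dP/dq=O(\mu\sqrt V)$. Since $V$ is comparable to $q^2$ on $[-\pi,\pi]$, the
vector $P$ differs from its initial value by $O(\mu V)$. Hence
\[
\dot Q=\omega+O(\mu V),\qquad
\dot q^2=2H-\dot Q^2+2V(1+\mu f)=v^2+2V+O(\mu V).
\]
For small $\mu$ we get $\dot q\ge\sqrt{v^2+V}$. So the inequality
$\dot q>\sqrt V$ cannot fail at an end of the interval, and $q$ reaches $\pm\pi$
in finite time. It does so with nonzero speed, which gives the continuity. We
have also proved (a). From (a) and (\ref{eq}),
\[
\frac{dz}{dq}=\frac{(\omega,1)+O(\mu)}{\sqrt{v^2+2V}},\qquad
\frac{d}{dq}(Q-\omega t)=\frac{\dot Q-\omega}{\dot q}=O(\mu),
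\]
and (b) and (c) follow by integration from $q=0$.

By joining $2n$ loops, of duration close to $2\pi n$ and of frequencies close to
the successive multiples of $1/n$, we shall obtain a uniformly accelerated
rotator.

\textsc{Proposition:}
\textit{There is $K\ge1$ such that, for every small enough $\mu>0$ and every even
integer $n\ge K/\mu$, the system has a solution with
\[
\dot Q(t)=\frac{t}{2\pi n^2}+O(\mu)\qquad\text{for }\ \pi n^2\le t\le5\pi n^2 .
\]}

To deduce the theorem, take the smallest such $n$ and move the origin of time to
$\pi n^2$, which is a multiple of $2\pi$. Then $\dot Q(0)=\frac12+O(\mu)$ and
$\dot Q(t_d)=\frac52+O(\mu)$, with $t_d=4\pi n^2\le4\pi(K/\mu+2)^2$.

\medskip
\textsc{3- Proof of the proposition:}
We choose $K$ at the end. Until then we only use $1/n\le\mu$, and no implied
constant depends on $K$.

\emph{The unknowns.} Let $a=n/2$ and $b=5n/2$. For integers $a\le i\le b$ put
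\[
c_i=\bigl(\pi i(i-1),\,2\pi n i\bigr)\in2\pi\Z^2,
\qquad\text{so that}\qquad c_{i+1}-c_i=2\pi(i,n).
\]
Let $B_i$ be the closed round disc of centre $c_i$ and radius $n/4$. Let
$D_i=c_i+D(i/n)$ and $\sigma_i=\sigma(i/n)$. The unknowns are the targets of the
loops and their junction points,
\[
(x_i,y_i)\in B_i\times B_{i+1}\quad(a\le i<b),\qquad z_i\in D_i\quad(a<i<b).
\]
They range over a product of discs $X$, which is homeomorphic to a closed ball.
We also set $z_a=c_a$ and $z_b=c_b$. As the family in Lemma 1 is finite,
$z_i=c_i+O(1)$ for all $i$.

The vector $y_i-x_i$ is within $n/2$ of $2\pi(i,n)$. It is therefore of the form
$\tau_i(\omega_i,1)$ with $5n\le\tau_i\le7n$ and $0\le\omega_i\le3$. Call loop $i$
the loop aimed at $(x_i,y_i)$. Let $z_i^\pm$ and $P_i^\pm$ be the values of $z$
and $P$ at its ends. At $q=0$ it has $\dot q=v_i=O(1/n)$, and $P$ takes the value
\[
P_i^0=\bigl(\omega_i,\,-\tfrac12(\omega_i^2+v_i^2)\bigr).
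\]
We want each loop $i$ to run from $z_i$ to $z_{i+1}$, and the jumps
$J_i=P_i^--P_{i-1}^+$ to vanish for $a<i<b$.

\emph{The fixed point.} Since $\partial D_i$ is $C^2$, the nearest point
projection $\Pi_i$ onto $D_i$ is well defined and continuous on a neighbourhood
of $D_i$. The $J_i$ are continuous on the compact set $X$. So, for $\eta>0$ small
enough (depending on $\mu$ and $n$), the formulas
\[
x_i\mapsto z_i+(x_i-z_i^-),\qquad
y_i\mapsto z_{i+1}+(y_i-z_i^+),\qquad
z_i\mapsto\Pi_i(z_i+\eta\,\sigma_iJ_i)
\]
define a continuous map on $X$. By Lemma 2(b), the new $x_i$ and $y_i$ lie within
$O(1+\mu n)=O(\mu n)$ of $c_i$ and $c_{i+1}$ respectively. For small $\mu$ this
is less than $n/4$, and the map sends $X$ into itself. By Brouwer's theorem it
has a fixed point, at which we work from now on.

The first two formulas give $z_i^-=z_i$ and $z_i^+=z_{i+1}$: the ends of
consecutive loops meet. If $J_i\ne0$, the third says that
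$z_i+\eta\,\sigma_iJ_i$ lies outside $D_i$ and projects to $z_i$, so that
$\sigma_iJ_i$ is an outer normal to $D_i$ at $z_i$. Thus
\begin{equation}\label{alt}
J_i\neq0\quad\Longrightarrow\quad
z_i\in\partial D_i\ \text{ and }\ \sigma_iJ_i\cdot\nu(z_i)>0 .
\end{equation}

\emph{The jumps.} We shall exclude this case by proving that
\begin{equation}\label{jump}
J_i=\mu\nabla\A_{i/n}(z_i)+O(\mu^2+1/n).
\end{equation}
Along loop $i$, the point $(Q,t)$ advances by $z_{i+1}-z_i=2\pi(i,n)+O(1)$.
Lemma 2(c) then gives $i-\omega_in=O(1)$, that is,
\begin{equation}\label{freq}
\omega_i=i/n+O(1/n)\qquad(a\le i<b).
\end{equation}
Now fix $i$ with $a<i<b$. Follow the second half of loop $i-1$, and then the
first half of loop $i$ with $q$ increased by $2\pi$. This is a continuous path
$z(q)$, $0\le q\le2\pi$, with $z(\pi)=z_i$. By (\ref{eq}) and (\ref{freq}),
\begin{equation}\label{bal}
J_i+\mu\int_0^{2\pi}\frac{V}{\dot q}\,\nabla f(z(q),q)\,dq
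=P_i^0-P_{i-1}^0=O(1/n).
\end{equation}
Let $\bar z(q)$, $0<q<2\pi$, be the separatrix of frequency $i/n$ through $z_i$,
parametrized by $q$. Then
\[
\bar z(\pi)=z_i,\qquad\frac{d\bar z}{dq}=\frac{(i/n,1)}{\sqrt{2V}},\qquad
\int_0^{2\pi}\frac{V}{\sqrt{2V}}\,\nabla f(\bar z(q),q)\,dq=-\nabla\A_{i/n}(z_i).
\]
By Lemma 2(a), (\ref{freq}) and $1/n\le\mu$, our path has $\dot Q=i/n+O(\mu)$ and
$\dot q=\sqrt{2V}+O(\mu)$. Since $\dot q>\sqrt V$, it follows that
\[
\frac1{\dot q}-\frac1{\sqrt{2V}}=O(\mu/V),
\qquad\text{and so}\qquad \frac{d}{dq}(z-\bar z)=O(\mu/V).
\]
Now $\int_\pi^q du/V(u)=-\cot(q/2)=O(1/\sqrt V)$, whence
$z-\bar z=O(\mu/\sqrt V)$. As $\nabla f$ is bounded and Lipschitz,
\[
\frac{V}{\dot q}\,\nabla f(z,q)-\frac{V}{\sqrt{2V}}\,\nabla f(\bar z,q)
=O(\mu)+O\bigl(\sqrt V\,|z-\bar z|\bigr)=O(\mu).
\]
The integral in (\ref{bal}) is therefore $-\nabla\A_{i/n}(z_i)+O(\mu)$, which
proves (\ref{jump}).

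\emph{Conclusion.} Suppose that $z_i\in\partial D_i$. Since $c_i$ is a period of
$\A_{i/n}$, Lemma 1 and (\ref{jump}) give
\[
\sigma_iJ_i\cdot\nu(z_i)\le\mu\bigl(-\delta+O(\mu+1/K)\bigr).
\]
This is negative once $K$ is large and $\mu$ is small, both in terms of $f$
alone. By (\ref{alt}), all the $J_i$ vanish.

At each junction the two loops thus have the same $Q$, $t$, $\dot Q$ and $H$, and
the same $q$ modulo $2\pi$. They then have the same $\dot q^2$, and the same
$\dot q$ because both values are positive. After adding $2\pi i$ to $q$ on loop
$i$, the loops form a single solution. It runs from $z_a$ to $z_b$, that is, from
$t=\pi n^2$ to $t=5\pi n^2$. On loop $i$ we have $t=2\pi ni+O(n)$, and
$\dot Q=i/n+O(\mu)$ by Lemma 2(a) and (\ref{freq}). Hence
$\dot Q=t/(2\pi n^2)+O(\mu)$, and the proposition is proved.

\end{document}
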